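# The Chern–Simons class of the spectral action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the two problems left open by Connes and Chamseddine in their 2006 study of inner fluctuations. In dimension at most four and with vanishing tadpole, the Chern–Simons term can always be eliminated, so the scale-invariant spectral action is a pure Yang–Mills action. Its Hochschild cocycle cannot always be chosen positive. The first answer rests on a classification: over any unital algebra, polynomial single-trace gauge-invariant actions modulo Wilson loops form the odd periodic cyclic cohomology. We also determine the entire cyclic class of the van Nuland–van Suijlekom cocycle of the full spectral action. It is $f(+\infty)-f(-\infty)$ times Connes' Chern character. Finally, we obtain an Atiyah–Patodi–Singer formula for every finitely summable spectral triple.

## 1. Introduction

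Let $(\mathcal A,\mathcal H,D)$ be a unital spectral triple with $(D-i)^{-1}$ in the Schatten class $\mathcal S^s$, $s\in\mathbb N$. Let $\Omega$ be the algebra of universal forms, and put $\pi(a\,db)=a[D,b]$. For $A\in M_N(\Omega^1)$ write
$$D_A=D+\pi(A),\qquad F=dA+A^2,\qquad \mathrm{cs}_{2k-1}(A)=\int_0^1A(t\,dA+t^2A^2)^{k-1}dt .$$
Here $D$ stands for $D\otimes1_N$. Matrix traces are understood throughout.

### Previous results

Connes and Chamseddine [CC] consider regular triples with simple dimension spectrum and $D^{-1}\in\mathcal L^{(4,\infty)}$. They assume that the tadpole, the term of $\zeta_{D_A}(0)$ linear in $A$, vanishes. They prove
$$\zeta_{D_A}(0)-\zeta_D(0)=\frac14\int_{\tau_0}F^2-\frac12\int_{\psi_{CC}}\Big(A\,dA+\frac23A^3\Big),$$
where $\tau_0$ is a Hochschild 4-cocycle and $\psi_{CC}$ is a cyclic 3-cocycle that pairs trivially with $K_1$. They end with two open questions.

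1. Is $\psi_{CC}$ always the image under $B$ of a Hochschild cocycle, so that it can be eliminated?
2. Can the Yang–Mills cocycle then be chosen positive?

Van Nuland and van Suijlekom [NS1] treat the full spectral action. Their test functions form the class $\mathcal E^{s,\gamma}$, $\gamma<1$: the Fourier transform of $((x-i)^mf)^{(n)}$ has $L^1$ norm at most $C^{n+1}n!^\gamma$ for $m\le s$ and all $n$. They prove
$$\operatorname{Tr}\big(f(D_A)-f(D)\big)=\sum_{k\ge1}\Big(\int_{\psi_{2k-1}}\mathrm{cs}_{2k-1}(A)+\frac1{2k}\int_{\phi_{2k}}F^k\Big).$$
They show that a rescaling $\tilde\psi$ of $(\psi_{2k-1})$ is an entire cyclic cocycle that pairs trivially with $K_1$. In [NS2] they extend the algebraic part to all cyclic brackets satisfying a Ward identity.

To my knowledge, these $K_1$-pairings were the best general information on the two classes. A pairing need not determine a class. Moreover, Question 1 asks for more than vanishing in periodic cohomology, since it bounds the degree of a primitive.

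### New results

**Theorem A (the Connes–Chamseddine problems).**

1. Under the hypotheses of [CC] there is a Hochschild 4-cocycle $\rho$ with $\psi_{CC}=B_0\rho=\frac14B\rho$. With $\tau=\tau_0-2\rho$,
$$\zeta_{D_A}(0)-\zeta_D(0)=\frac14\int_\tau F^2$$
for all Hermitian $A$ with $D_A$ invertible.
2. There is a triple satisfying these hypotheses for which no positive Hochschild cocycle $\tau$ gives this formula.

The next theorem holds for any unital complex algebra $\mathcal A$. We describe its terms here and define them precisely in Sections 2 and 3.

- A *gauge action* is a single-trace formal series in $A$ that is invariant under infinitesimal gauge transformations for all $N$. It has an odd cocycle $\tilde\psi$, defined as in [NS1].
- A *density* for it is a gauge-invariant Lagrangian $L(a;A)$, linear in a test element $a$, which gives the action at $a=1$.
- A *Wilson loop* is a closed product of copies of the parallel transport $1\otimes1+A$.

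**Theorem B (classification).** For a polynomial gauge action $S$ the following are equivalent:

- (a) $[\tilde\psi]=0$ in $HP^1(\mathcal A)$;
- (b) $S$ is a finite sum of Wilson loops;
- (c) $S$ has a polynomial density.

Every class in $HP^1(\mathcal A)$ comes from the Chern–Simons action of a single cyclic cocycle. Thus
$$\{\text{polynomial gauge actions}\}\big/\{\text{sums of Wilson loops}\}\;\cong\;HP^1(\mathcal A).$$

Return to a spectral triple. Put $E=2\cdot1_{[0,\infty)}(D)-1$ and fix $k>s$. Connes' odd Chern character [C1] is represented in the $(b,B)$-complex by
$$\mathrm{ch}(a_0,\dots,a_{2k-1})=\frac1{4^k(k-1)!}\operatorname{Tr}\big(E[E,a_0]\cdots[E,a_{2k-1}]\big).$$
Give $\mathcal A$ the norm $\|a\|_D=\|a\|+\|[D,a]\|$. A cochain $(y_n)$ is *entire* [C2] if $\sum_n\frac{n!}{\lfloor n/2\rfloor!}\|y_n\|r^n<\infty$ for every $r>0$.

Let $\tilde\psi^f$ be the cocycle of the Taylor series of $\int_0^1\operatorname{Tr}\big(\pi(A)f'(D_{tA})\big)dt$. For decaying $f$ this integral is $\operatorname{Tr}(f(D_A)-f(D))$.

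**Theorem C (index theorem).**

1. If $f\in\mathcal E^{s,\gamma}$ with $\gamma<1$, then $\tilde\psi^f$ is the coboundary of an explicit entire cochain.
2. If $f$ is entire and $f'(z)=O(|z|^{-s-2})$ on every horizontal strip, then in entire cyclic cohomology
$$[\tilde\psi^f]=\big(f(+\infty)-f(-\infty)\big)\,[\mathrm{ch}].$$

The last theorem needs neither regularity nor a dimension spectrum. Consider the holomorphic functions on $\operatorname{Re}w>s+1$. On those that continue meromorphically to a half-plane containing $0$, let $\mathrm{fp}$ be the constant Laurent coefficient at $0$. Extend $\mathrm{fp}$ linearly in any way. For invertible $D$ put
$$\zeta(D)=\mathrm{fp}\operatorname{Tr}|D|^{-w},\qquad \eta(D)=\mathrm{fp}\operatorname{Tr}\big(D|D|^{-w-1}\big).$$
These are the usual invariants whenever the continuations exist. Set
$$c_k=(-1)^{k-1}\frac{(k-1)!}{(2k-1)!}.$$

**Theorem D (zeta and eta invariants).** Let $D$ be invertible. There are finite sums of Wilson loops $W,W'$ such that, for all Hermitian $A$ with $D_A$ invertible,
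$$\zeta(D_A)-\zeta(D)=W(A),$$
$$\tfrac12\big(\eta(D_A)-\eta(D)\big)=\operatorname{sf}(D,D_A)-\frac1{c_k}\int_{\mathrm{ch}}\mathrm{cs}_{2k-1}(A)+W'(A).$$
Here $\operatorname{sf}$ is the spectral flow along the straight path.

Theorem B is a noncommutative counterpart of the classification of local gauge-invariant actions [BBH]. The eta formula is a counterpart of the variation formula in [APS]. Paired with $K_1$, Theorem C(2) corresponds to known integral formulas for spectral flow [G, CP]. Chern–Simons actions and anomalies attached to index cocycles were studied in [K, Pe, Pf]. Wilson loops appear in spectral actions on quivers [PS].

The main idea is that the spectral action has the density $\operatorname{Tr}(a f(D_A))$, and that any density yields a primitive of $\tilde\psi$.

## 2. Gauge actions and densities

### Conventions

In this section and the next, $\mathcal A$ is any unital complex algebra. Fix a linear functional $\varepsilon$ with $\varepsilon(1)=1$.

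Cochains are normalized: $x(a_0,\dots,a_n)=0$ if $a_j=1$ for some $j\ge1$. We write $\int_xa_0\,da_1\cdots da_n=x(a_0,\dots,a_n)$. A cochain is *reduced* if it also vanishes for $a_0=1$.

Let $b$ be the Hochschild coboundary and $\lambda$ the signed cyclic permutation. On $n$-cochains put $B_0x=x(1,\cdot,\dots,\cdot)$ and $B=(1+\lambda+\dots+\lambda^{n-1})B_0$. The group $HP^1$ is the odd cohomology of finitely supported cochains under $b+B$. Expanding $bx(1,a_0,\dots,a_n)$ gives
$$B_0bx=(1-\lambda)x\qquad\text{for reduced }x.\tag{1}$$

### Gauge actions

A *gauge action* is a formal series
$$S(A)=\sum_{n\ge1}\frac1n\langle A,\dots,A\rangle_n$$
that is invariant under $\delta A=dx+[A,x]$ for all $x\in M_N(\mathcal A)$ and all $N$. The brackets are cyclically symmetric multilinear forms on $\Omega^1$, extended to matrices by the trace. The *order* and *degree* of $S$ are the least and greatest $n$ that occur. We call $S$ *polynomial* if its degree is finite.

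Identities valid for all $N$ can be polarized by placing the variables on matrix units that form a single cycle. Hence $S$ determines its brackets, and invariance is equivalent to
$$\langle dx\rangle=0,\qquad\langle x\omega_1,\dots,\omega_n\rangle-\langle\omega_1,\dots,\omega_nx\rangle=\langle\omega_1,\dots,\omega_n,dx\rangle .\tag{2}$$

Following [NS1], define
$$\phi_n(a_0,\dots,a_n)=\langle a_0da_1,da_2,\dots,da_n\rangle,$$
$$\psi_{2k-1}=\phi_{2k-1}-\tfrac12B_0\phi_{2k},\qquad\tilde\psi_{2k-1}=c_k\psi_{2k-1}.$$
We use the following facts from [NS1, §4.2] and [NS2, §3.1]. Their proofs use only cyclicity and (2).
$$b\phi_{2k-1}=\phi_{2k},\qquad B\phi_{2k-1}=(2k-1)B_0\phi_{2k-1},\qquad(b+B)\tilde\psi=0.\tag{3}$$

**Lemma 1.** If $S$ has order at least $k$, then $\phi_n=0$ for $n\le2k-2$, and
$$\langle\omega_1,\dots,\omega_k\rangle=\int_{\phi_{2k-1}}\omega_1\,d\omega_2\cdots d\omega_k .$$
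If in addition $S$ has degree at most $2k-2$, then $S=0$.

*Proof.* By (2),
$$\langle\dots,\omega,a\,db,\dots\rangle=\langle\dots,\omega a,db,\dots\rangle+\langle\dots,\omega,da,db,\dots\rangle .$$
Apply this to the entries $j,j-1,\dots,2$ of a bracket of length $j$. The result is $\int_{\phi_{2j-1}}\omega_1d\omega_2\cdots d\omega_j$ plus values of $\phi_n$ with $n\le2j-2$. Induction on $j$, with $\phi_{2j}=b\phi_{2j-1}$, gives the first assertion. Under the degree bound all $\phi_n$ vanish, and hence so do all brackets. ∎

### Densities

A *density* is a sequence of multilinear forms $L_n$ on $\mathcal A\times(\Omega^1)^n$, $n\ge0$, such that
$$L(a;A)=\sum_nL_n(a;A,\dots,A)$$
is invariant under $\delta A=dx+[A,x]$, $\delta a=[a,x]$ for all $N$. It is a density *for* the gauge action $S(A)=L(1;A)-L(1;0)$.

Write $L_n(a;\omega_1,\dots,\omega_n)$ as the cyclic word $(a|\omega_1|\cdots|\omega_n|)$. Its one entry from $\mathcal A$ marks the starting point. By polarization, invariance is equivalent to the following rule at each bar:
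$$|\,x=x\,|\;+\;|\,dx\,|.\tag{4}$$
On the left, $x$ multiplies the entry after the bar. In the first term on the right, it multiplies the entry before the bar.

Abbreviate $|1|$ to $\Vert$. Applying (4) twice gives
$$\Vert\,x=x\,\Vert\;+\;\Vert\,dx\,|\;+\;|\,dx\,\Vert .\tag{5}$$
The bracket $\langle\omega_1,\dots,\omega_n\rangle$ of $S$ is the sum of the $n$ words obtained from $(\omega_1|\cdots|\omega_n|)$ by doubling one bar.

Define $n$-cochains by their values at $(a_0,\dots,a_n)$:
$$\begin{aligned}
\chi_n&=(a_0|da_1|\cdots|da_n|),\\
u_n^j&=(a_0da_1|da_2|\cdots|da_n|)&&\text{with the $j$th bar doubled},\ 1\le j\le n,\\
v_n^j&=(|da_1|da_2|\cdots|da_n\,a_0)&&\text{with the $j$th bar doubled},\ 1\le j\le n,\\
p_n^j&=(da_0|da_1|\cdots|da_n|)&&\text{with the bar after $da_j$ doubled},\ 0\le j\le n.
\end{aligned}$$
For even $n$ put
$$\xi_n=\sum_{j\text{ even}}(v_n^j-u_n^j)-\chi_n,\qquad\tilde\xi_{2k}=c_{k+1}\xi_{2k}.\tag{6}$$
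Thus $\xi_n$ is a signed sum of $n+1$ values of $L_n$.

**Proposition 2.** If $L$ is a density for $S$, then
$$B\xi_{2k}=-(2k+1)B\chi_{2k},\qquad\tilde\psi_{2k-1}=b\tilde\xi_{2k-2}+B\tilde\xi_{2k}.$$
The first identity involves only $L_{2k}$. The second involves only $L_{2k-2},L_{2k-1},L_{2k}$ and the instances of (4) relating them.

*Proof.* Let $n$ be even.

*Step 1: the operator $b$.* Let $X_l$ be the $l$th bar of a word, single or double, and put $[X_l,a]=X_la-aX_l$. Expand $b$ by the Leibniz rule and collect adjacent terms.

Then $bu_n^j$ is the sum over $l$ of the words in which $X_l$ is replaced by $(-1)^{l+1}[X_l,a_{l+1}]$, with later indices shifted by one. For $v_n^j$ and $\chi_n$ the same holds with $(-1)^l[X_l,a_l]$. By (4) and (5),
$$bu_n^j=\Big(\sum_{l=1}^j(-1)^{l+1}\Big)u_{n+1}^{j+1}+\Big(\sum_{l=j}^n(-1)^{l+1}\Big)u_{n+1}^j .$$
The formula for $v$ has the opposite signs, and $b\chi_n=\sum_{l=1}^{n+1}(-1)^l\chi_{n+1}=-\chi_{n+1}$. For even $j$ we get $bu_n^j=-u_{n+1}^j$ and $bv_n^j=v_{n+1}^j$. Therefore
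$$b\xi_n=\sum_{j\text{ even}}(u_{n+1}^j+v_{n+1}^j)+\chi_{n+1}.\tag{7}$$

*Step 2: the operator $B$.* For even $j\ge2$ we have $B_0u_n^j=p_{n-1}^{j-1}$ and $B_0v_n^j=p_{n-1}^{j-2}$. Also $B_0\chi_n=p_{n-1}^{n-1}$. The signed cyclic sum of $p_{n-1}^j$ is $(-1)^j\sum_i(-1)^ip_{n-1}^i$. Hence
$$B\chi_n=\sum_i(-1)^{i+1}p_{n-1}^i,\tag{8}$$
and $Bu_n^j=B\chi_n=-Bv_n^j$ for even $j$. This gives $B\xi_n=-(n+1)B\chi_n$.

*Step 3: comparison.* Let $m=2k-1$. Move $a_0$ across the preceding bar by (4). This gives
$$u_m^j=v_m^{j+1}+p_m^j\quad(j<m),\qquad u_m^m=\chi_m+p_m^m .$$
Use this for the odd $j$ in $\phi_m=\sum_ju_m^j$. By (7),
$$\phi_m=b\xi_{m-1}+\sum_{j\text{ odd}}p_m^j .$$
Since $B_0\phi_{m+1}=\sum_jp_m^j$, equation (8) gives
$$\psi_{2k-1}=b\xi_{2k-2}+\tfrac12B\chi_{2k}=b\xi_{2k-2}-\frac{B\xi_{2k}}{2(2k+1)} .$$
Multiply by $c_k$ and use $c_{k+1}=-c_k/(2(2k+1))$. ∎

## 3. The classification

Embed $\Omega^1$ in $\mathcal A\otimes\mathcal A$ by $a\,db\mapsto a\otimes b-ab\otimes1$, and put $U=1\otimes1+A$. A gauge transformation $g$ sends $U$ to $g^{-1}Ug$.

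For any $n$-linear form $\mu$ on $\mathcal A$, put
$$\mu[a_1\otimes b_1,\dots,a_n\otimes b_n]=\mu(b_na_1,b_1a_2,\dots,b_{n-1}a_n).$$
The associated *Wilson loop of length $n$* is
$$W_\mu(A)=\mu[U,\dots,U]-\mu[U,\dots,U]\big|_{A=0}.$$
For functions on a manifold, $\mu[U,\dots,U]$ is the integral of $\operatorname{tr}U(x_1,x_2)\cdots U(x_n,x_1)$ against $\mu$.

The functional $W_\mu$ is a gauge action. It has the density $L(a;A)=\mu[aU,U,\dots,U]$, of degree at most $n$.

**Lemma 3.**

1. If $\tau$ is a Hochschild $2m$-cocycle, then $\int_\tau F^m$ is a Wilson loop.
2. If $S$ has order at least $k$, there is a Wilson loop $W$ of length $2k+1$ such that $S-W$ has order at least $k+1$. Its density has $L_0=0$.

*Proof.* (1) Write $U_{ij}=\sum_rX_{ir}\otimes Y_{rj}$ with rectangular matrices $X,Y$ over $\mathcal A$. Then $XY=1$, $A=X\,dY$, and $e=YX$ is idempotent. From $dX\,Y=-X\,dY$ we get
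$$F=dX(1-e)dY=X(de)^2Y.$$
Since $e$ commutes with $(de)^2$, we have $F^m=X(de)^{2m}Y$. The condition $b\tau=0$ says that $\int_\tau\omega a=\int_\tau a\omega$. Therefore
$$\int_\tau F^m=\int_\tau e(de)^{2m}=\tau[U,\dots,U].$$

(2) Put $\beta(a_1,b_1,\dots,a_k,b_k)=\frac1k\langle a_1db_1,\dots,a_kdb_k\rangle$. By (2) and the order assumption, $\beta$ is reduced. Take $\mu=\varepsilon\otimes\beta$ and expand $\mu[U,\dots,U]$ in $A$.

A term vanishes unless each pair of positions $\{i,i+1\}$, $1\le i\le2k$, contains an $A$. This requires at least $k$ factors $A$. With exactly $k$, they occupy the positions $2,4,\dots,2k$, and that term is $\frac1k\langle A,\dots,A\rangle$. Finally, $L_0(a)=\mu(a,1,\dots,1)=0$. ∎

The next lemma is the standard comparison of the cyclic and $(b,B)$ complexes [C1]. We prove it because we need control of degrees.

**Lemma 4.** Let $x$ be an $n$-cochain.

1. If $n\ge1$, there is a reduced $\theta$ with $B_0(x-b\theta)=\frac1nBx$.
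2. Suppose $Bx=0$ and $bx$ is reduced. If $n=0$, suppose also $x(1)=0$. Then, modulo $(b+B)$-coboundaries, $x$ equals a reduced cyclic $n$-cochain. It also equals a cochain of degree $n+2$ modulo such coboundaries.

*Proof.* (1) The reduced cochain $B_0x-\frac1nBx$ is killed by $1+\lambda+\dots+\lambda^{n-1}$. It therefore equals $(1-\lambda)\theta$ with $\theta$ reduced. Apply equation (1).

(2) Put $\gamma=x-b\theta=x-(b+B)\theta$, with $\gamma=x$ if $n=0$. Then $\gamma$ is reduced. By equation (1), $(1-\lambda)\gamma=B_0bx=0$. The cochain $y=(\varepsilon\otimes\gamma)/(n+1)$ satisfies $By=\gamma$, so $\gamma-(b+B)y=-by$. ∎

**Proposition 5.** Let $S$ have degree at most $2m$. Suppose $\tilde\psi=(b+B)y$, where $y$ is supported in degrees at most $2m$ and $y_0(1)=0$. Then
$$S=\sum_{k=1}^{m-1}W_k+\frac1{2m}\int_\tau F^m,$$
with $W_k$ a Wilson loop of length $2k+1$ and $\tau$ a Hochschild cocycle.

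If $S$ has order at least $m$, one can take all $W_k=0$ and $\tau=\phi_{2m}+2\rho$, where $b\rho=0$ and $B_0\rho=\psi_{2m-1}$.

*Proof.* Apply Lemma 3(2) for $k=1,\dots,m-1$. By Proposition 2, subtracting these loops preserves the hypotheses. We may therefore assume that $S$ has order at least $m$.

By Lemma 1, only $\phi_{2m-1}$ and $\phi_{2m}$ can be nonzero. So $\tilde\psi$ has the single component $c_m\psi$, where $\psi=\psi_{2m-1}$. Since $B_0^2=0$, equation (3) gives
$$(2m-1)B_0\psi=B\psi=0.$$
Thus $\psi$ is reduced.

Suppose the lowest component $y_n$ of $y$ has $n<2m$. Then $By_n=0$, and $by_n=\tilde\psi_{n+1}-By_{n+2}$ is reduced. By Lemma 4(2) we can remove $y_n$, changing only $y_{n+2}$ and preserving $(b+B)y$.

After finitely many steps $y$ has pure degree $2m$, with $by=0$ and $By=c_m\psi$. Lemma 4(1) and a rescaling now give $\rho$ with $b\rho=0$ and $B_0\rho=\psi$.

Put $\tau=\phi_{2m}+2\rho$. Then $b\tau=0$ and $B_0\tau=2\phi_{2m-1}$. The lowest term of the gauge action $\frac1{2m}\int_\tau F^m$ is
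$$\frac1{2m}\int_\tau(dA)^m=\frac1m\int_{\phi_{2m-1}}A(dA)^{m-1}.$$
By Lemma 1 this is the term of order $m$ of $S$. The difference of the two actions has order at least $m+1$ and degree at most $2m$. It vanishes by Lemma 1. ∎

**Proof of Theorem B.** We saw above that (b) implies (c). Proposition 2 shows that (c) implies (a).

Assume (a), say $\tilde\psi=(b+B)y$ with $y$ finitely supported. By Proposition 2, the length-one loop $W_{y_0}$ has cocycle $-by_0$. Adding it to $S$, we may assume $y_0=0$. Proposition 5 with large $m$, together with Lemma 3(1), gives (b).

It remains to realize every class. Apply Lemma 4(2) repeatedly to the lowest component of a finitely supported odd cocycle. This shows that its class is represented by one reduced cyclic cocycle $\psi$, say of degree $2k-1$.

Then $\int_\psi$ is a closed graded trace. The variation of $S(A)=\int_\psi\mathrm{cs}_{2k-1}(A)$ is $\int_\psi\delta A\,F^{k-1}$, by the usual Chern–Simons computation [Q2]. For $\delta A=dx+[A,x]$, the Bianchi identity turns the integrand into $d(xF^{k-1})+[A,xF^{k-1}]$. So $S$ is a gauge action.

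Its degree is at most $2k-1$, and its lowest term is $\frac1k\int_\psi A(dA)^{k-1}$. By Lemma 1, $\phi_{2k-1}=\psi$ and all other $\phi_n$ vanish. Hence
$$\int_\psi\mathrm{cs}_{2k-1}\quad\text{has cocycle}\quad c_k\psi.\tag{9}$$
This proves surjectivity. ∎

## 4. The density of the spectral action

Let $T_n^f(V_1,\dots,V_n)$ be the multiple operator integral for $D$ whose symbol is the divided difference $f^{[n]}$. It depends only on the symbol, and not on the chosen integral representation [ACDS]. Put
$$N_n(f)=\sum_{j=0}^{\min(s,n)}\binom sj\frac1{(n-j)!}\Big\|\mathcal F\big[((x-i)^{s-j}f)^{(n-j)}\big]\Big\|_{L^1},$$
where the Fourier transform $\mathcal F$ is normalized by $g(x)=\int\mathcal Fg(t)e^{itx}dt$. We will use the elementary bound $\|\mathcal Fg\|_{L^1}\le C\|g\|_{W^{1,2}}$.

The next lemma is the estimate of [NS1, §3]. We recall the proof because we also apply it to functions that do not decay.

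**Lemma 6.** If $N_n(f)<\infty$, then
$$\|T_n^f(V_1,\dots,V_n)\|_1\le N_n(f)\,\|(D-i)^{-1}\|_s^s\prod_j\|V_j\| .$$
The map $T_n^f$ takes bounded $*$-strongly convergent sequences to trace-norm convergent ones. If the first copy of $D$ is replaced by $D+V$, with $V$ bounded and self-adjoint, the bound holds with an extra factor $(1+\|V\|)^s$.

*Proof.* The Leibniz rule gives
$$f^{[n]}(x_0,\dots,x_n)=\frac{((x-i)f)^{[n]}(x_0,\dots,x_n)-f^{[n-1]}(x_0,\dots,x_{n-1})}{x_n-i},$$
with $f^{[-1]}=0$. Iterate $s$ times. For each $j$ there are $\binom sj$ terms equal to $\pm((x-i)^{s-j}f)^{[n-j]}$ times $s$ factors $(x_l-i)^{-1}$.

Insert the representation
$$g^{[m]}(x_0,\dots,x_m)=\int_{\Delta_m}\int_{\mathbb R}e^{it\sum r_lx_l}\,\mathcal F[g^{(m)}](t)\,dt\,dr,$$
where the simplex $\Delta_m$ has volume $1/m!$. Each operator integrand contains $s$ resolvents, so Hölder's inequality gives the bounds.

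Multiplication by a fixed Schatten-class operator turns bounded $*$-strong convergence into Schatten-norm convergence. Dominated convergence then gives the continuity. ∎

Define
$$L_n^f(a;\omega_1,\dots,\omega_n)=\operatorname{Tr}\big(a\,T_n^f(\pi\omega_1,\dots,\pi\omega_n)\big).$$
The following facts hold in all degrees in which the relevant quantities $N_n$ are finite.

- **(i)** $L^f$ satisfies (4).
- **(ii)** Its brackets are $\langle\omega_1,\dots,\omega_n\rangle_f=\operatorname{Tr}\big(\pi\omega_1\,T_{n-1}^{f'}(\pi\omega_2,\dots,\pi\omega_n)\big)$.
- **(iii)** $L^f$ depends only on the germ of $f$ along the spectrum of $D$.

To check them, compress all operators by finite-rank spectral projections $P$ of $D$. Since $[D,PaP]=P[D,a]P$, Lemma 6 reduces the claims to finite dimension. There, with $R=(z-D)^{-1}$,
$$T_n^f(V_1,\dots,V_n)=\frac1{2\pi i}\oint g(z)\,RV_1R\cdots V_nR\,dz$$
for any polynomial $g$ that agrees with $f$ to sufficiently high order at the eigenvalues. This gives (iii). Rule (4) is the identity $Rx=xR+R[D,x]R$. Claim (ii) is integration by parts in $z$.

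**Proof of Theorem C(1).** By (i), (ii) and Proposition 2, $\tilde\psi^f=(b+B)\tilde\xi^f$, where $\tilde\xi^f$ is given by (6) for $L^f$. Lemma 6 gives
$$\frac{(2k)!}{k!}\|\tilde\xi_{2k}^f\|\le N_{2k}(f)\,\|(D-i)^{-1}\|_s^s.\tag{10}$$
For $f\in\mathcal E^{s,\gamma}$ we have $N_n(f)\le C^{n+1}n!^{\gamma-1}$. So $\tilde\xi^f$ is entire. ∎

## 5. The Chern character

Let $D$ be invertible. Let $H$ be a smooth function that passes from $0$ to $1$ inside the spectral gap around $0$ and is constant on either side.

For $n>s$ the functions occurring in $N_n(H)$ have compact support. Thus $L_n^H$ is defined for $n>s$, and its brackets vanish by (ii) and (iii). Fix $k>s$, and let $\tilde\xi^H_{\ge2k}$ consist of the components (6) of degree at least $2k$. Proposition 2 gives
$$(b+B)\tilde\xi_{\ge2k}^H=B\tilde\xi_{2k}^H=\tfrac12c_kB\chi_{2k}^H.\tag{11}$$

**Proposition 7.** There is a bounded reduced cyclic cochain $\gamma$ of degree $2k-2$ such that
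$$(b+B)\big(\tilde\xi_{\ge2k}^H+\gamma\big)=-\mathrm{ch}.$$

*Proof.* For $0\le t\le1$ and $z=iy$, $y\in\mathbb R$, put
$$D_t=tD+(1-t)E,\qquad R=(z-D_t)^{-1},\qquad q(a)=R[D_t,a].$$
Define
$$\Theta_t(a_0,\dots,a_{2k-1})=\frac1{2\pi i}\int_{i\infty}^{-i\infty}\sum_{j=0}^{2k-1}(-1)^j\operatorname{Tr}\big(R\,q(a_j)q(a_{j+1})\cdots q(a_{j-1})\big)\,dz,$$
with indices read cyclically.

On the spectrum of $D$, and for $n\ge1$, Cauchy's formula gives
$$H^{[n]}(x_0,\dots,x_n)=\frac1{2\pi i}\int_{i\infty}^{-i\infty}\prod_l(z-x_l)^{-1}dz.$$
Hence $\Theta_1=B\chi_{2k}^H$. We compute $\Theta_0$ and then compare it with $\Theta_1$.

*Step 1: the endpoint $t=0$.* Here $R=(z+E)/(z^2-1)$, and $[E,a]$ anticommutes with $E$. So $q(a)q(a')=(z^2-1)^{-1}[E,a][E,a']$. In the alternating sum the terms with numerator $z$ cancel, and those with numerator $E$ add. Thus
$$\Theta_0=2k\operatorname*{Res}_{z=1}(z^2-1)^{-k-1}\cdot\operatorname{Tr}\big(E[E,a_0]\cdots[E,a_{2k-1}]\big).$$
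The residue is $(-1)^k\binom{2k}k2^{-2k-1}$. It follows that
$$\tfrac12c_k\Theta_0=-\mathrm{ch}.\tag{12}$$

*Step 2: estimates.* Write $\langle y\rangle=1+|y|$. Since $|z-D_t|\ge c(\langle y\rangle+t|D|)$ for some $c>0$,
$$\|R\|\lesssim\langle y\rangle^{-1},\qquad\||D|^{1/2}R\|\lesssim(t\langle y\rangle)^{-1/2}.$$
At $t=1$ we have $[E,a]=\frac1{\pi i}\int R[D,a]R\,dz$. Therefore $\||D|^{1/2}[E,a]\|\lesssim\|a\|_D$.

Since $q(a)=tR[D,a]+(1-t)R[E,a]$, we get $\||D|^{1/2}q(a)\|\lesssim\langle y\rangle^{-1/2}\|a\|_D$, uniformly in $t$. Consequently
$$\|q(a)\|_{2s}\lesssim\langle y\rangle^{-1/2}\|a\|_D,\qquad\|R(D-E)q(a)\|\lesssim t^{-1/2}\langle y\rangle^{-1}\|a\|_D.\tag{13}$$

Let $t\to0$ with $z$ fixed. Then $R$ converges $*$-strongly, and $\|tR[D,a]\|_{2s}=O(t^{1/2})$. As $[E,a]\in\mathcal S^{2s}$, the operator $q(a)$ converges in $\mathcal S^{2s}$ to its value at $t=0$. By dominated convergence, $\Theta_t\to\Theta_0$ pointwise.

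*Step 3: transgression.* We use Quillen's algebra of cochains [Q1]. Its elements here are differential forms in $(t,z)$, $t>0$, with values in multilinear maps $\mathcal A^n\to B(\mathcal H)$. The product is concatenation, with Koszul signs. The differential is $\mathbf d+\delta$, where $\mathbf d$ is the de Rham differential and $\delta$ is the bar differential.

Let $\operatorname{Tr}^\natural$ be the trace followed by the signed cyclic sum over the arguments. It kills graded commutators and carries $\delta$ to $\pm b$.

Put
$$\iota(a)=a,\qquad\alpha=R\,dz-R(D-E)\,dt,\qquad Q=q+\alpha .$$
The map $\iota+q:a\mapsto Ra(z-D_t)$ is a homomorphism. Its derivative in either parameter is its commutator with the corresponding coefficient of $\alpha$. Also $\mathbf d\alpha+\alpha^2=0$.

These three facts say that $X=\iota+Q$ satisfies $(\mathbf d+\delta)X+X^2=0$. So does $X=\iota$. Subtracting gives $(\mathbf d+\delta)Q+[\iota,Q]=-Q^2$, and hence
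$$(\mathbf d+\delta)Q^{2k+1}+[\iota,Q^{2k+1}]=-\tfrac12[Q,Q^{2k+1}].$$
Every term has at least $2k-1$ factors $q$, so it is trace class. Thus $\operatorname{Tr}^\natural Q^{2k+1}$ is closed.

Let $\kappa_1,\kappa_2$ be its components of form degree one and two. Then $\mathbf d\kappa_1=\pm b\kappa_2$. We have $\kappa_1=(2k+1)\operatorname{Tr}^\natural(\alpha q^{2k})$, so the integral of $\kappa_1$ along a line $t=\text{const}$ is a fixed nonzero multiple of $\Theta_t$.

Now use (13), the inequality $2k-2\ge2s$, and the fact that the two coefficients of $\alpha$ commute. The $dt$-coefficient of $\kappa_1$ is $O(t^{-1/2}\langle y\rangle^{-1})$. The coefficient of $\kappa_2$ is $O(t^{-1/2}\langle y\rangle^{-2})$. Both bounds hold in cochain norm.

Apply Stokes' theorem on $[t_0,1]\times[-Y,Y]$. Let $Y\to\infty$ and then $t_0\to0$. We obtain $\Theta_1-\Theta_0=b\gamma'$, where $\gamma'$ is a constant multiple of $\iint\kappa_2$. This cochain is bounded and cyclic. It is reduced because $q(1)=0$, so $B\gamma'=0$.

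By (11) and (12), $\gamma=-\frac12c_k\gamma'$ has the required property. ∎

**Proof of Theorem C(2).** Replace $D$ by $D+\epsilon$ and $f$ by $f(\cdot-\epsilon)$ for small $\epsilon>0$. This changes neither $E$ nor the brackets, so we may assume $D$ is invertible. Put
$$c=f(+\infty)-f(-\infty),\qquad h=f-f(-\infty)-cH .$$
The function $h$ and all its derivatives are $O(|x|^{-s-1})$, so $N_n(h)<\infty$ for all $n$. Since $h'=f'$ near the spectrum, Proposition 2 gives $\tilde\psi^f=(b+B)\tilde\xi^h$. By Proposition 7,
$$\tilde\psi^f-c\,\mathrm{ch}=(b+B)\big(\tilde\xi^h+c\,\tilde\xi^H_{\ge2k}+c\gamma\big).$$
Each component of this primitive is bounded, and in degrees at least $2k$ it equals $\tilde\xi^f$. It remains to estimate these components.

For $0\le j\le s$, the entire function $g_j=((z-i)^{s-j}f)^{(s-j+1)}$ involves only derivatives of $f$ of positive order. It is therefore $O(|z|^{-2})$ on every horizontal strip. For $n>s$ and any $Y\ge1$, Cauchy's estimate gives
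$$\big\|((x-i)^{s-j}f)^{(n-j)}\big\|_{W^{1,2}}=\big\|g_j^{(n-s-1)}\big\|_{W^{1,2}}\le C_Y\,(n-s)!\,Y^{-n}.$$
Hence $N_n(f)\le C_Y'Y^{-n}$ for every $Y$. By (10), the primitive is entire. ∎

## 6. Zeta and eta invariants

**Proof of Theorem D.** Choose a smooth positive function $r$ that equals $|x|$ outside a small interval around $0$. Choose the interval so that its closure misses the spectra of $D$ and $D_A$. In the zeta case let $\sigma=1$. In the eta case let $\sigma=2H-1$, with $H'$ supported in the same interval.

Put $f_w=\sigma r^{-w}$. By (iii), $L^{f_w}$ does not depend on these choices. In particular it does not depend on $A$.

*Step 1: a polynomial gauge action.* The function $((x-i)^{s-j}f_w)^{(n-j)}$ is a symbol of order $s-n-\operatorname{Re}w$. For every $n$, it is a holomorphic $W^{1,2}$-valued function of $w$ on $\operatorname{Re}w>s+1$. For $n>s$ this holds on $\operatorname{Re}w>-\frac12$.

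Since (4) is linear, $L=\mathrm{fp}\,L^{f_w}$ is a density. By Lemma 6, for $n>s$,
$$L_n=L_n^{f_0}=\begin{cases}0&\text{in the zeta case},\\ 2L_n^H&\text{in the eta case}.\end{cases}\tag{14}$$
In both cases the brackets of length greater than $s$ vanish. Call the resulting polynomial gauge actions $S_\zeta$ and $S_\eta$.

*Step 2: these actions compute the invariants.* Let $V=\pi(A)$ and $g_w=\sigma r'r^{-w-1}$, so that $f_w'=\sigma'r^{-w}-wg_w$. For $\operatorname{Re}w>s+1$,
$$\operatorname{Tr}\big(f_w(D_A)-f_w(D)\big)=\int_0^1\operatorname{Tr}\big(V(\sigma'r^{-w})(D+tV)\big)dt-w\int_0^1\operatorname{Tr}\big(Vg_w(D+tV)\big)dt .$$

The first integral is entire in $w$. Let $\lambda_j(t)$ be the analytic eigenvalue branches of $D+tV$. Only finitely many meet the support of $\sigma'$. At $w=0$ the integral equals
$$\sum_j\int_0^1\sigma'(\lambda_j(t))\lambda_j'(t)\,dt .$$
This is $0$ in the zeta case and $2\operatorname{sf}(D,D_A)$ in the eta case.

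For the second integral use the operator Taylor formula [NS1, §2]:
$$g_w(D+tV)=\sum_{n=0}^st^nT_n^{g_w}(V,\dots,V)+t^{s+1}T^{D+tV,D,\dots,D}_{g_w^{[s+1]}}(V,\dots,V).$$
By Lemma 6, the trace of $V$ times the remainder is holomorphic on $\operatorname{Re}w>-\frac12$, with bounds uniform in $t$. After multiplication by $w$, its finite part is zero.

Since $\sigma'$ vanishes near the spectrum of $D$, (ii) and (iii) give
$$-w\operatorname{Tr}\big(VT_n^{g_w}(V,\dots,V)\big)=\langle A,\dots,A\rangle_{f_w},$$
with $n+1$ entries. Integrating in $t$ and applying $\mathrm{fp}$, we obtain
$$\zeta(D_A)-\zeta(D)=S_\zeta(A),\qquad\eta(D_A)-\eta(D)=2\operatorname{sf}(D,D_A)+S_\eta(A).$$

*Step 3: their classes.* By (14), $S_\zeta$ has a polynomial density. By Theorem B it is a finite sum of Wilson loops.

For $S_\eta$, (14) shows that the primitive of Proposition 2 is $2\tilde\xi^H_{\ge2k}$ plus a finitely supported cochain. By Proposition 7, the class of $S_\eta$ in $HP^1$ is $-2[\mathrm{ch}]$. By (9), the action
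$$\tfrac12S_\eta+\frac1{c_k}\int_{\mathrm{ch}}\mathrm{cs}_{2k-1}$$
has class zero. Theorem B completes the proof. ∎

## 7. The two problems of Connes and Chamseddine

**Proof of Theorem A(1).** We may take $s=5$. Write $\operatorname{res}P=\operatorname{Res}_{w=0}\operatorname{Tr}(P|D|^{-w})$. Theorem 2.4 of [CC], applied to each $M_N(\mathcal A)$, states that
$$\zeta_{D_A}(0)-\zeta_D(0)=\sum_{n=1}^4\frac{(-1)^n}n\operatorname{res}\big((\pi(A)D^{-1})^n\big).$$
This polynomial agrees with $S_\zeta$ on small Hermitian $A$, and hence identically.

So $S_\zeta$ has degree at most $4$. Its order is at least $2$ by the tadpole hypothesis. In the notation of [CC], $\phi_4=\tau_0$ and $\phi_3=-\varphi$. Thus
$$\psi_3=-\varphi-\tfrac12B_0\tau_0=-\psi_{CC}.$$

By (14), $S_\zeta$ has a density of degree at most $5$. The primitive $\tilde\xi$ of Proposition 2 has only even components, so it is supported in degrees $0,2,4$.

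A unital algebra with a finitely summable spectral triple has a tracial state $t$, by Connes' theorem [C3]. Since $bt=0$, we may replace $\tilde\xi_0$ by $\tilde\xi_0-\tilde\xi_0(1)t$, which vanishes at $1$.

Proposition 5 now applies with $m=2$. It gives a Hochschild cocycle $\rho'$ with $B_0\rho'=\psi_3$ and
$$S_\zeta=\frac14\int_{\tau_0+2\rho'}F^2.$$
Take $\rho=-\rho'$. Since $B_0\rho=\psi_{CC}$ is cyclic, $B\rho=4\psi_{CC}$. ∎

**Proof of Theorem A(2).** Positivity of $\tau$ means $\int_\tau\omega\omega^*\ge0$ for all $\omega\in\Omega^2$. For Hermitian $A$ we have $F=F^*$. A positive $\tau$ would therefore force $\zeta_{D_A}(0)\ge\zeta_D(0)$. We contradict this with a Yang–Mills critical point that is not a minimum.

Let $M=T^2\times T^2$ be flat. Choose a product spin structure with no harmonic spinors on the second factor. On the first factor take a Hermitian line bundle $\ell$ of degree one, with a connection of constant curvature.

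The bundle $\ell\oplus\ell^{-1}$ has degree zero, so it is trivial as a Hermitian bundle. Pulling back gives a unitary connection $\nabla$ on $M\times\mathbb C^2$ whose curvature is parallel and nonzero.

Let $\mathcal A=C^\infty(M,M_2(\mathbb C))$, and let $D=D^\nabla$ be the twisted Dirac operator. This is a regular four-dimensional triple with simple dimension spectrum. Its Hermitian inner fluctuations are exactly the operators $D^{\nabla'}$, for all unitary connections $\nabla'$ on $M\times\mathbb C^2$.

If $\nabla'$ is pulled back from the first factor, then $(D^{\nabla'})^2$ is bounded below by the squared Dirac operator of the second factor. So $D^{\nabla'}$ is invertible. This applies both to $\nabla$ and to the trivial connection.

Whenever $D^{\nabla'}$ is invertible, the standard heat coefficient formula [Gi] gives
$$\zeta_{D^{\nabla'}}(0)=-\frac1{24\pi^2}\int_M\sum_{\mu,\nu}\operatorname{tr}\big(F^{\nabla'}_{\mu\nu}F^{\nabla'}_{\mu\nu}\big),$$
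where $F^{\nabla'}$ is the anti-Hermitian curvature. This is a positive multiple of the Yang–Mills energy.

Since $F^\nabla$ is parallel, $\nabla$ is a critical point, and so the tadpole vanishes. The trivial connection is an inner fluctuation $D_A$ of $D$, and
$$\zeta_{D_A}(0)=0<\zeta_D(0).$$
Hence no positive $\tau$ exists. ∎
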